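\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathrm B}
\newcommand{\om}{\omega}
\newcommand{\vt}{\vartheta}
\newcommand{\UPA}{\textup{\textbf{(UPA)}}}
\newcommand{\COM}{\textup{\textbf{(COM)}}}
\newcommand{\DIV}{\textup{\textbf{(DIV)}}}
\newcommand{\LAC}{\textup{\textbf{(LAC)}}}
\newcommand{\Dec}{\mathbf{Dec}}
\newcommand{\Sp}{\mathbf{Sparse}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Uniform localization without strong disorder]
{Uniform Anderson localization without strong disorder\\ for lacunary ``haarsh'' potentials}
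\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chulaevsky proved that a lattice Schr\"odinger operator whose deterministic potential is sampled from a typical Haar series is uniformly localized at every phase, provided the coupling is large. We determine when the last assumption can be dropped in dimension one. Let the dynamics have aperiodicity exponent $A$, and let a lacunary Haar series have amplitudes $2^{-bn}$ in the generations $n$ that it contains. If $2Ab<1$, uniform localization holds at every nonzero coupling, for almost every hull and every phase. This covers bounded quasi-periodic potentials with any number of frequencies. If $2Ab>1$, there are admissible dynamical systems with absolutely continuous spectrum at weak coupling. In any dimension, a single typical hull serves for all large couplings outside a set of Hausdorff dimension less than one.
\end{abstract}

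\maketitle

\section{Introduction. The model and the main results}

This paper concerns the operators
\begin{equation}\label{eq:H}
H(\om;\vt)=\Delta+gV(\,\cdot\,;\om;\vt),\qquad V(x;\om;\vt)=v(T^x\om;\vt),
\end{equation}
in $\ell^2(\Z^d)$. Here $(\Delta f)(x)$ is the sum of $f$ over the nearest neighbors of $x$, the coupling $g$ is real, and $T$ is a Borel action of $\Z^d$ on $\Omega=\T^\nu$. The hull $v(\,\cdot\,;\vt)$ is a series of Haar wavelets with coefficients $\vt$.

Call an operator \emph{uniformly localized}, with constants $C,m>0$, if it has an orthonormal eigenbasis $\{\psi_k\}$ and centers $x_k\in\Z^d$ such that
\begin{equation}\label{eq:ULE}
|\psi_k(y)|\le Ce^{-m|y-x_k|}\qquad\text{for all }k,y .
\end{equation}
Chulaevsky \cite[Theorem 1]{C14} proved this property for \eqref{eq:H} at \emph{every} phase $\om$, for large $g$ and for $\vt$ outside a $g$-dependent set of measure $e^{-c\ln^{1/2}g}$. The multi-particle versions \cite{C14b,C24} also need strong disorder.

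So do the other constructions of uniformly localized eigenbases known to us: for meromorphic monotone hulls by Bellissard, Lima and Scoppola \cite{BLS}, for limit-periodic potentials by P\"oschel \cite{P} and Damanik and Gan \cite{DG}, and for general monotone hulls by Kachkovskiy, Parnovski and Shterenberg \cite{KPS} (see also \cite{CSZ}). Localization at all couplings is known for the unbounded Maryland potential \cite{S85}. Jitomirskaya and Kachkovskiy \cite{JK} proved it for bounded Lipschitz monotone hulls on the circle, at almost every phase. See \cite{JLS,Skew} for recent results without monotonicity.

\smallskip
$\blacklozenge$ In \cite[Sect.~1.5]{C14} it is suggested that strong disorder cannot be dispensed with for any reasonably rich class of quasi-periodic operators, even when $d=1$. We show that it can, for Haar series with gaps between the generations. The conclusion remains uniform in the phase and in the energy.

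\smallskip
$\blacklozenge$ This requires the amplitudes not to decay too fast. We find the critical decay exponent, and show that the amplitudes chosen in \cite{C14} do need strong disorder.

\subsection{Requirements for the dynamical system}

We use the max-norm on $\Z^d$ and on $\T^\nu$. A \emph{cube} is a set $\B_L(u)=\{x:|x-u|\le L\}$ with $L\ge0$, and $\B_L=\B_L(0)$. A \emph{cell of generation $n$} is a half-open dyadic cube in $\T^\nu$ of side $2^{-n}$. The \emph{itinerary} of $\om$ of generation $n$ on $\B_L$ is the list of the cells that contain $T^x\om$, $x\in \B_L$. We assume:

\smallskip
\UPA\ There are real $A,c>0$ with $\dist(T^x\om,\om)\ge c|x|^{-A}$ for all $\om$ and $x\ne0$.

\smallskip
\COM\ There are $C,A'$ such that, for all $n\ge0$ and $L\ge1$, the number of itineraries of generation $n$ on $\B_L$ is at most $CL^{A'}2^{\nu n}$.

\smallskip
The first condition is that of \cite{C14}. The second hypothesis there, \DIV, is a polynomial bound in $|x|$ for the Lipschitz constant of $T^x$. Its role is to give a count of the form \COM\ \cite[Corollary 4.1]{C14}, and we assume the count directly.

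Condition \COM\ holds for every action by homeomorphisms of the circle, since the preimages of the endpoints of cells number at most $|\B_L|2^n$. It also holds for every affine action satisfying \DIV, in particular for shifts and skew shifts. Indeed, the preimages of the cell boundaries in $[0,1)^\nu$ then lie in $N\le CL^C2^n$ hyperplanes, which determine $O(N^\nu)$ faces of all dimensions.

\subsection{Lacunary ``haarsh'' expansions}

Let $\varphi_{n,k}$, $1\le k\le2^{\nu n}$, be the tensor Haar wavelets of generation $n$, with $\varphi_{0,1}=1$. Each is supported on one cell of generation $n$. There it equals $\pm1$, and the sign is determined by the binary digits of $\om$ in position $n+1$. Given integers $0\le n_0<n_1<\dots$ and amplitudes $a_j>0$, set
\begin{equation}\label{eq:hull}
v(\om;\vt)=\sum_{j\ge0}a_j\sum_k\vt_{j,k}\,\varphi_{n_j,k}(\om).
\end{equation}
The $\vt_{j,k}$ are independent and uniform in $[0,1]$. Probabilities always refer to $\vt$. We assume:

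\smallskip
\LAC\ There are $C,p$ and $\kappa>\nu$ such that, for all $j$,
\[
n_{j+1}\le C(1+n_j),\qquad a_j\ge e^{-C(1+n_j)^p},\qquad \sum_{i>j}a_i\le C2^{-\kappa n_j}.
\]
The \emph{decay exponent} of the series is
\[
b=\liminf_{j\to\infty}\frac{\log_2(1/a_j)}{n_j}\in[0,\infty].
\]
The series of \cite{C14},
\begin{equation}\label{eq:old}
n_j=j,\qquad a_j=2^{-2b'j^2}\quad(b'>0),
\end{equation}
satisfies \LAC\ and has $b=\infty$. The gap series
\begin{equation}\label{eq:new}
n_j=\lambda^j,\qquad a_j=2^{-bn_j}\quad(\lambda\ge2\text{ an integer},\ b\lambda>\nu)
\end{equation}
satisfies \LAC\ with $\kappa=b\lambda$.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $d=1$. Assume \UPA, \COM, \LAC\ and $2Ab<1$. Then for \textbf{every} $g\neq0$ and almost every $\vt$ there are $C,m>0$ such that for \textbf{every} $\om\in\Omega$:
\begin{enumerate}[\rm(A)]
\item $H(\om;\vt)$ has simple pure point spectrum;
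\item its normalized eigenfunctions can be labeled by the points $x\in\Z$ so that $|\psi_x(y)|\le Ce^{-m|x-y|}$ for all $x,y$;
\item $|\langle\delta_x,f(H(\om;\vt))\delta_y\rangle|\le C\|f\|_\infty e^{-m|x-y|}$ for all bounded Borel $f$.
\end{enumerate}
\end{theorem}

Almost every shift of $\T^\nu$ satisfies \UPA\ with any $A>1/\nu$. For these shifts the theorem applies to \eqref{eq:new} whenever $b<\nu/2$. An example on the circle is $n_j=4^j$, $a_j=2^{-n_j/3}$.

Assertion (B) is the form that unimodality takes at weak coupling. The inequality $|\psi_x(x)|^2>1/2$ of \cite{C14} cannot survive as $g\to0$, because the spectral measure of $\Delta$ has no atoms.

The next theorem holds in every dimension. In its first two parts the hull is chosen before the coupling.

\begin{theorem}\label{thm:hull}
Let $d\ge1$ and assume \UPA, \COM, \LAC. For almost every $\vt$ there is $g_*(\vt)<\infty$, with $g_*(\vt)=0$ if $d=1$ and $2Ab<1$, such that the following hold.
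\begin{enumerate}[\rm(A)]
\item There is a set $\mathcal E(\vt)\subset\R$ of Hausdorff dimension at most $\nu/\kappa<1$ such that, for $|g|>g_*(\vt)$ and $g\notin\mathcal E(\vt)$, all the operators $H(\om;\vt)$, $\om\in\Omega$, are uniformly localized with common constants. Each fixed $g\ne0$ lies almost surely outside $\mathcal E(\vt)$. For the series \eqref{eq:old}, $\mathcal E(\vt)$ has dimension zero.
\item For all $|g|>g_*(\vt)$, without exception, and every $T$-invariant probability measure $\mu$, the operator $H(\om;\vt)$ has a basis of exponentially decaying eigenfunctions for $\mu$-almost every $\om$.
\end{enumerate}
Moreover:
\begin{enumerate}[\rm(A)]\setcounter{enumi}{2}
\item There is $c>0$ such that, for each sufficiently large $|g|$, with probability at least $1-|g|^{-c}$, every $H(\om;\vt)$ has an eigenbasis $\{\psi_x\}_{x\in\Z^d}$ with $|\psi_x(x)|^2>1/2$ and $|\psi_x(y)|\le|g|^{-|x-y|/8}$.
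\end{enumerate}
\end{theorem}

Part (C) is the conclusion of \cite[Theorem 1]{C14}, for all series satisfying \LAC\ and with a smaller excluded set.

The threshold in Theorem \ref{thm:main} is optimal.

\begin{theorem}\label{thm:ac}
Let $d=1$ and $A>1/\nu$. Take any series satisfying \LAC\ with $2Ab>1$. There is a system $T$ on $\T^\nu$ that satisfies \UPA\ with exponent $A$ and \COM, and has the following property. For almost every $\vt$ there is $g_1(\vt)>0$ such that $H(\om;\vt)$ has nonempty absolutely continuous spectrum for all $|g|\le g_1(\vt)$ and all $\om$.
\end{theorem}

The system in Theorem \ref{thm:ac} is an odometer, which is discontinuous on the torus. Strong disorder is also necessary under the literal hypotheses of \cite{C14}.

\begin{theorem}\label{thm:div}
There is a homeomorphism $T$ of $\T^1$ that satisfies \UPA\ with $A=1$ and \DIV, and has the following property. For the series \eqref{eq:old}, all sufficiently small $|g|$ and all $\vt$, the operator $H(0;\vt)$ is not uniformly localized.
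\end{theorem}

We do not settle the borderline case $2Ab=1$. Weak coupling also remains open for $d\ge2$, and for the shifts themselves when $b\ge\nu/2$.

\smallskip
The proof of Theorem \ref{thm:main} uses the series in two ways. The gaps between generations make the set of local potentials so thin that resonances can be excluded at all phases, whatever the coupling (Sect.~\ref{sec:sep}). A single generation $n$ acts as independent noise of size $g2^{-bn}$ on a stretch of length $2^{n/A}$. If $2Ab<1$ and $n$ is large, this stretch is much longer than the corresponding localization length $g^{-2}2^{2bn}$ (Sect.~\ref{sec:init}). The scale induction and the decay of eigenfunctions (Sect.~\ref{sec:msa} and \ref{sec:loc}) follow von Dreifus and Klein \cite{DK} and \cite{C14}. Theorems \ref{thm:ac} and \ref{thm:div} are proved in Sect.~\ref{sec:neg}.

\section{Wegner-type bounds and separation of local spectra}\label{sec:sep}

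Until Sect.~\ref{sec:neg} we assume \UPA, \COM\ and \LAC. Set
\[
D=\nu/\kappa<1,\qquad
\beta=\begin{cases}(1-2Ab)/6&\text{if $d=1$ and $2Ab<1$},\\ 1/6&\text{otherwise},\end{cases}
\]
and fix an integer $r$ with $r(1-D)>1$. Bounds for events that involve all $\om$ are bounds for the outer probability. We write $H_\Lambda$ for the restriction of $H$ to $\ell^2(\Lambda)$, $\Sigma(H_\Lambda)$ for its spectrum, and $G_\Lambda=(H_\Lambda-E)^{-1}$. Translating a cube by $u$ amounts to replacing $\om$ by $T^u\om$. We use this without comment.

\subsection{Reduction to finitely many phases}

As in \cite{C14}, we use that the partial sums of \eqref{eq:hull} are piecewise constant. Choose one representative phase for each itinerary of generation $n_j+1$ on $\B_L$. This gives a set $\Omega(j,L)$ that does not depend on $\vt$. If $\om'$ represents $\om$, then by \COM\ and \LAC
\begin{equation}\label{eq:net}
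|\Omega(j,L)|\le CL^{A'}2^{\nu n_j},\qquad
\max_{x\in\B_L}|V(x;\om;\vt)-V(x;\om';\vt)|\le C2^{-\kappa n_j}.
\end{equation}

For a large integer $L$, let $j(L)$ be the last index with $2^{-\kappa n_j}\ge e^{-L^\beta}$, and put $\eta_L=2^{-\kappa n_{j(L)}}$. Let $i(L)$ be the first index with $n_i\ge\ln^2L$. By \LAC,
\begin{equation}\label{eq:eta}
e^{-L^\beta}\le\eta_L\le e^{-cL^\beta},\qquad a_{i(L)}\ge e^{-C\ln^{2p}L},\qquad i(L)\le j(L).
\end{equation}
By \UPA, the points $T^x\om$, $x\in\B_{L^3}$, lie in distinct cells of generation $n_{i(L)}$.

\subsection{Exclusion of resonances}

\begin{definition}
A cube $\Lambda$, of any radius, is \emph{$(E,L)$-resonant} if
\[
\dist(E,\Sigma(H_\Lambda))\le|g|\eta_L .
\]
An \emph{$L$-resonance} at coupling $g$ is a triple $(\om,\Lambda,\Lambda')$, where $\Lambda,\Lambda'\subset\B_{L^3}$ are disjoint cubes that are $(E,L)$-resonant for $H(\om;\vt)$ with a common $E$. Its \emph{footprint} is the set of cells of generation $n_{i(L)}$ visited by $T^x\om$, $x\in\Lambda\cup\Lambda'$.
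\end{definition}

\begin{lemma}\label{lem:wegner}
Fix an integer $s\ge1$, and let $I\subset\R$ be an interval of length $\eta_L$. The probability that some $g$ with $1/g\in I$ has $s$ $L$-resonances with pairwise disjoint footprints is at most $\eta_L^{\,s(1-D)-o(1)}$ as $L\to\infty$, uniformly in $I$. For the series \eqref{eq:old} the same holds with $D=0$.
\end{lemma}

\begin{proof}
Work with $H/g=g^{-1}\Delta+V$. Replace $1/g$ by a fixed $\varepsilon\in I$, and each phase by its representative in $\Omega(j(L),L^3)$. The footprints do not change, and all eigenvalues move by at most $C\eta_L$. So in each of the $s$ pairs of cubes, the two spectra of $\varepsilon\Delta+V$ are within $C\eta_L$ of each other. By \eqref{eq:net} there are at most $(L^C\eta_L^{-D})^s$ choices of representatives and cubes.

Fix one choice and condition on all generations except $i=i(L)$. The values of the potential at all the sites involved are then independent, and each is uniform in an interval of length $a_i$. Wegner's estimate \cite{W} says that in this situation an interval $J$ meets the spectrum in $\Lambda$ with probability at most $C|\Lambda||J|/a_i$, whatever $\varepsilon$ is. Apply it in $\Lambda$, around each eigenvalue in $\Lambda'$. The $s$ pairs are independent, so our choice has probability at most $(L^C\eta_L/a_i)^s$. By \eqref{eq:eta}, $L^C/a_i=\eta_L^{-o(1)}$.

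For \eqref{eq:old}, precision $\eta_L$ is already reached by $\Omega(j,L^3)$ with $j=\lceil CL^{\beta/2}\rceil\ge i(L)$. This set has $\eta_L^{-o(1)}$ elements.
\end{proof}

For given $g$ and $\vt$, consider the following property.

\smallskip
$\Sp(L)$: \emph{for all $\om$ and $E$, no cube of radius $L^3$ contains $2r$ pairwise disjoint $(E,L)$-resonant cubes.}

\smallskip
Let $\mathcal E(\vt)$ be the set of $g\neq0$ that have an $L$-resonance for infinitely many $L$.

\begin{corollary}\label{cor:sep}
Each fixed $g\ne0$ lies almost surely outside $\mathcal E(\vt)$. Moreover, almost surely:
\begin{enumerate}[\rm(a)]
\item $\mathcal E(\vt)$ has Hausdorff dimension at most $D$, and dimension zero for \eqref{eq:old};
\item for each $\gamma>0$ and all $L\ge L(\gamma,\vt)$, $\Sp(L)$ holds for all $|g|\ge\gamma$;
\item for each $g\neq0$ and each invariant probability measure $\mu$, $\mu$-almost every $\om$ occurs in an $L$-resonance for only finitely many $L$.
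\end{enumerate}
\end{corollary}

\begin{proof}
The first claim follows from Lemma \ref{lem:wegner} with $s=1$ and the Borel--Cantelli lemma. Now fix $\gamma$ with $1/\gamma\in\mathbb N$, and cover $[-1/\gamma,1/\gamma]$ by $O(\eta_L^{-1})$ intervals of length $\eta_L$.

(a) Let $N_L$ count the intervals that contain some $1/g$ having an $L$-resonance. Then $\E N_L\le\eta_L^{-D-o(1)}$. So $\sum_LN_L\eta_L^t<\infty$ almost surely, for each $t>D$. This bounds the dimension of the set of points that lie in infinitely many such intervals.

(b) Use Lemma \ref{lem:wegner} with $s=r$. Since $r(1-D)>1$, almost surely, for all large $L$, no $|g|\ge\gamma$ has $r$ $L$-resonances with disjoint footprints. But $2r$ disjoint resonant cubes in $\B_{L^3}$, taken in pairs, would give such a family.

(c) By \UPA, a cell of generation $n$ has at least $c2^{n/A}$ disjoint images under the maps $T^x$. So its $\mu$-measure is at most $C2^{-n/A}$. For large $L$, a maximal family of $L$-resonances with disjoint footprints has fewer than $r$ members, and so uses at most $r|\B_{L^3}|$ cells. If $\om$ occurs in an $L$-resonance, then $T^x\om$ lies in one of these cells for some $x\in\B_{L^3}$. The set of such $\om$ has measure at most $CL^{6d}2^{-(\ln^2L)/A}$, which is summable in $L$.
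\end{proof}

\section{Decay of the Green functions: initial scale}\label{sec:init}

Let $\partial\Lambda$ be the set of lattice edges $(y,y')$ with $y\in\Lambda$ and $y'\notin\Lambda$.

\begin{definition}
The cube $\Lambda=\B_L(x)$ is \emph{$(E,m)$-non-singular} if $E\notin\Sigma(H_\Lambda)$ and
\[
\sum_{(y,y')\in\partial\Lambda}|G_\Lambda(x,y)|\le e^{-m(L+1)}.
\]
Otherwise it is \emph{$(E,m)$-singular}.
\end{definition}

If $(H-E)\psi=0$ in $\Lambda$ and $E\notin\Sigma(H_\Lambda)$, then $\psi(x)=-\sum_{\partial\Lambda}G_\Lambda(x,y)\psi(y')$. For a non-singular cube this gives
\begin{equation}\label{eq:step}
|\psi(x)|\le e^{-m(L+1)}\max_{|z-x|=L+1}|\psi(z)|.
\end{equation}
The scale induction will propagate the following property.

\smallskip
$\Dec(L,m)$: \emph{for all $\om$ and $E$, every $(E,m)$-singular cube of radius $L$ contains an $(E,L)$-resonant cube.}

\subsection{Strong disorder}

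\begin{lemma}\label{lem:strong}
If $L$ is large and $|g|\ge e^{4L^\beta}$, then $\Dec(L,\frac12\ln|g|)$ holds for all $\vt$.
\end{lemma}

\begin{proof}
If no single site of $\Lambda=\B_L(x)$ is resonant, then $|gV-E|>|g|\eta_L\ge|g|^{3/4}$ on $\Lambda$. The Neumann series gives
\[
\sum_{\partial\Lambda}|G_\Lambda(x,y)|\le\sum_{n>L}(2d|g|^{-3/4})^n\le|g|^{-(L+1)/2}.\qedhere
\]
\end{proof}

\subsection{Two facts about transfer matrices}

For a sequence $(s_x)$ put
\[
S(s)=\begin{pmatrix}s&-1\\1&0\end{pmatrix},\qquad M(x)=S(s_x)\cdots S(s_1),\qquad M(0)=I .
\]
With $s_x=E-gV(x)$, these are the transfer matrices of $H$ in dimension one. Let $M'$ correspond to another sequence $(s_x')$, possibly complex. Then $Y=M^{-1}M'$ satisfies
\begin{equation}\label{eq:Y}
Y(x)-Y(x-1)=(s_x'-s_x)\,M(x)^{-1}\begin{pmatrix}1&0\\0&0\end{pmatrix}M(x-1)\,Y(x-1).
\end{equation}
Suppose that $\|M(x)\|\le K$ and $|s_x'-s_x|\le\eta$ for $x\le P$, and that $K^2P\eta\le1$. Then $\|Y(x)-I\|\le e^{K^2P\eta}-1$, and so
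\begin{equation}\label{eq:pert}
\max_{0\le x\le P}\|M'(x)-M(x)\|\le2K^3P\eta .
\end{equation}

The second fact is a quantitative form of the Kunz--Souillard bound \cite{KS}. The use of a spectral gap in a unitary representation goes back to Furstenberg; for the order $a^2$, see also Shubin, Vakilian and Wolff \cite{SVW}. We need constants that do not depend on the background potential, so we give the proof.

\begin{lemma}\label{lem:KS}
Let $s_1,\dots,s_\ell$ be independent, each uniform in some real interval of length $a\le1$. Then $\E\|M(\ell)\|^{-2}\le Ce^{-ca^2\ell}$, with absolute constants $C,c>0$.
\end{lemma}

\begin{proof}
Let $\pi(M)f=f\circ M^{-1}$, a unitary representation of $SL_2(\R)$ in $L^2(\R^2)$. If $f$ is the normalized indicator of the unit disc, then $\langle\pi(M)f,f\rangle\ge\|M\|^{-2}$. So it is enough to bound $\|\E\pi(M(\ell))\|$.

Write $S(s)=N_sJ$, with $N_s=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$ and $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Let $\pi(N_s)=e^{isX}$, with $X$ self-adjoint. Then
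\[
\E\pi(S(s_x))=\pi(N_{\E s_x})\,F\,\pi(J),\qquad F=\phi(aX),\quad \phi(t)=\frac{\sin(t/2)}{t/2}.
\]
The contraction $F$ commutes with all $\pi(N_s)$. By independence, therefore, $\|\E\pi(M(\ell))\|\le\|F'F\|^{\lfloor\ell/2\rfloor}$, where $F'=\pi(J)^{-1}F\pi(J)$.

We have $1-\phi(at)^2\ge ca^2\min(t^2,1)$. Both $|e^{\pm2it}-1|^2$ and $|\phi(at)-1|^2$ are at most $C\min(t^2,1)$. By the spectral theorem,
\[
\|\pi(N_{\pm2})f-f\|^2+\|Ff-f\|^2\le Ca^{-2}\big(\|f\|^2-\|Ff\|^2\big)
\]
for all $f$. The same holds with $F'$ in place of $F$ and the transposes $N_{\pm2}^\top$ in place of $N_{\pm2}$.

Suppose that $\|f\|=1$ and $\|F'Ff\|^2\ge1-\epsilon a^2$. Apply the first inequality to $f$ and the second to $Ff$. It follows that each of the four matrices $N_{\pm2},N^\top_{\pm2}$ moves $f$ by at most $C\sqrt\epsilon$. Let $p_1$ and $p_2$ be the integrals of $|f|^2$ over $\{|x|>|y|\}$ and $\{|y|>|x|\}$. The matrices $N_2$ and $N_{-2}$ map the second set onto disjoint subsets of the first, so $p_1\ge2p_2-C\sqrt\epsilon$. Similarly, $p_2\ge2p_1-C\sqrt\epsilon$. Adding, we get $1\ge2-C\sqrt\epsilon$. Hence $\|F'F\|^2\le1-ca^2$.
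\end{proof}

\subsection{Arbitrary disorder in dimension one}

\begin{prop}\label{prop:weak}
Let $d=1$ and $2Ab<1$. Almost surely, for each $\gamma\in(0,1)$ there are arbitrarily large $L$ such that $\Dec(L,L^{3\beta-1})$ holds for all $g$ with $\gamma\le|g|\le1/\gamma$.
\end{prop}

\begin{proof}
It suffices to treat one $\gamma$. Let $L=\lfloor c2^{n_j/A}\rfloor$, with $c$ so small that the points $T^x\om$, $1\le x\le L$, always lie in distinct cells of generation $n_j$. Since $2Ab=1-6\beta$, infinitely many $j$ satisfy $a_j^2\ge L^{5\beta-1}$. We consider only these $j$, and put $Q=e^{L^{4\beta}}$.

\smallskip\noindent
\textbf{Step 1. Growth at all energies and phases.}
We claim that almost surely, for all large such $L$,
\begin{equation}\label{eq:growth}
\max_{0\le x<L}\|M(x)\|>Q\qquad\text{for all }\om,\ E\in\R,\ \gamma\le|g|\le1/\gamma .
\end{equation}
If $|E|\ge3+\gamma^{-1}\sum_i a_i$, then $\|M(x)\|\ge2^x$ and the claim is clear. For the remaining $(E,g)$ take a net of mesh $Q^{-3}$. For $\om$ take $\Omega(j',L)$, where $j'$ is the first index with $2^{-\kappa n_{j'}}\le Q^{-3}$. By \LAC, $n_{j'}\le C\ln Q$. So the whole net has at most $Q^C$ points.

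If \eqref{eq:growth} fails at some $(\om,E,g)$, then \eqref{eq:net} and \eqref{eq:pert} give $\|M(L-1)\|\le2Q$ at a point of the net. Fix such a point and condition on all generations except $j$. Lemma \ref{lem:KS} applies with $a=|g|a_j$, which is at most $1$ for large $j$. By Markov's inequality, \eqref{eq:growth} fails with probability at most
\[
Q^C\cdot CQ^2e^{-c\gamma^2L^{5\beta}} .
\]
This is summable in $L$, and the claim follows.

\smallskip\noindent
\textbf{Step 2. Growth forces decay.}
Suppose that $\Lambda=\B_L$ is not $(E,L)$-resonant. Then $\|G_\Lambda\|\le R:=\gamma^{-1}e^{L^\beta}$. The functions $G_\Lambda(\cdot,0)$ and $G_\Lambda(\cdot,L)$ solve $H\psi=E\psi$ at the sites $1,\dots,L-1$. By Green's formula, their Wronskian on $[0,L]$ is $\pm G_\Lambda(0,L)$. Let $\Psi(x)$ be the $2\times2$ matrix of their values at $x+1$ and $x$. For $0\le x<L$ we have $\Psi(x)=M(x)\Psi(0)$ and $\|\Psi(x)\|\le2R$. Therefore
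\[
|G_\Lambda(0,L)|\,\|M(x)\|\le4R^2 .
\]
By \eqref{eq:growth}, $|G_\Lambda(0,L)|\le4R^2/Q$. Using \eqref{eq:growth} at the phase $T^{-L}\om$, we get the same bound for $G_\Lambda(0,-L)$. For large $L$ we have $8R^2/Q\le e^{-2L^{3\beta}}$, so $\Lambda$ is $(E,L^{3\beta-1})$-non-singular.
\end{proof}

\section{Scale induction}\label{sec:msa}

The next lemma is a variant of \cite[Lemma 4.2]{DK}.

\begin{lemma}\label{lem:msa}
There is $C_0=C_0(r,d)$ with the following property. Let $|g|\ge\gamma>0$, let $L$ be large in terms of $\gamma,\beta,r,d$, and let $m\ge L^{3\beta-1}$. Then $\Dec(L,m)$ and $\Sp(L)$ together imply $\Dec(L^2,(1-C_0/L)m)$.
\end{lemma}

\begin{proof}
Suppose that $\Lambda=\B_{L^2}$ contains no $(E,L^2)$-resonant cube. Then the resolvent of every cube in $\Lambda$, including $\Lambda$ itself, has norm at most $R=\gamma^{-1}e^{L^{2\beta}}$. Since $mL\ge L^{3\beta}$, we have
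\begin{equation}\label{eq:R}
|\partial\Lambda|\,R\le\tfrac12e^{mL}.
\end{equation}

Take a maximal family of disjoint $(E,m)$-singular cubes $\B_L(z_i)\subset\Lambda$. By the hypotheses it has fewer than $2r$ members. Call $z$ \emph{bad} if $|z-z_i|\le2L$ for some $i$. If $z$ is not bad and $\B_L(z)\subset\Lambda$, then $\B_L(z)$ is non-singular.

Fix $y$ with $|y|=L^2$, and put $f=|G_\Lambda(\cdot,y)|$ and $\ell=12rL$. Let $|z|<L^2-\ell$. If $z$ is not bad, \eqref{eq:step} gives
\begin{equation}\label{eq:good}
f(z)\le e^{-m(L+1)}\max_{|z'-z|=L+1}f(z').
\end{equation}
Suppose that $z$ is bad. The distances from $z$ to bad points take at most $10rL$ values. So for some $0\le\rho\le10rL$ there is no bad point at distance $\rho+1$ from $z$. Expand once in $\B_\rho(z)$, and then use \eqref{eq:step} at the outer boundary points of this cube. By \eqref{eq:R},
\begin{equation}\label{eq:bad}
f(z)\le\tfrac12\max_{|z'-z|\le\ell}f(z').
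\end{equation}

Let $w(t)$ be the length of the part of $[0,t]$ that lies at distance more than $2L+\ell$ from all the numbers $|z_i|$. The function $w$ is $1$-Lipschitz and satisfies $w(t)\ge t-CL$. If $z$ is bad, $w$ is constant within distance $\ell$ of $|z|$. For $0<m'<m$, \eqref{eq:good} and \eqref{eq:bad} show that a positive maximum of $f(z)e^{-m'w(|z|)}$ over $\Lambda$ can only be attained where $|z|\ge L^2-\ell$. Letting $m'\to m$, we obtain $f(0)\le Re^{-m(L^2-CL)}$. Sum over $\partial\Lambda$ and use \eqref{eq:R}.
\end{proof}

Iterating the lemma, with $\prod_k(1-C_0/L_k)\ge1/2$, gives the following.

\begin{corollary}\label{cor:msa}
Let $|g|\ge\gamma$, let $L_0$ be large in terms of $\gamma,\beta,r,d$, and put $L_k=L_0^{2^k}$. Suppose that $\Dec(L_0,2m)$ holds with $2m\ge L_0^{3\beta-1}$, and that $\Sp(L_k)$ holds for all $k\ge0$. Then $\Dec(L_k,m)$ holds for all $k\ge0$.
\end{corollary}

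\section{Uniform localization and unimodal eigenstates}\label{sec:loc}

\begin{lemma}\label{lem:loc}
Suppose that $L_0$ is large, $m>0$, and $\Dec(L_k,m)$ holds for all $k\ge0$.
\begin{enumerate}[\rm(a)]
\item If $\om$ occurs in an $L_k$-resonance for only finitely many $k$, then $H(\om;\vt)$ has a basis of exponentially decaying eigenfunctions.
\item Suppose that there is no $L_k$-resonance for any $k\ge k_0$. Let $\psi$ be a normalized eigenfunction of any $H(\om;\vt)$, and let $|\psi|$ attain its maximum at $x$. Then $|\psi(y)|\le e^{-m|y-x|/2}$ whenever $|y-x|\ge10L_{k_0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H\psi=E\psi$. Suppose that $\om$ occurs in no $L_k$-resonance, that $|x|\le L_k$, and that $\B_{L_k}(x)$ is singular. By $\Dec(L_k,m)$, every cube of radius $L_k$ in $\B_{L_k^3}$ that is disjoint from $\B_{L_k}(x)$ is non-singular. Let $10L_k\le|y-x|\le10L_{k+1}$. We can iterate \eqref{eq:step}, starting from $y$, as long as the distance covered is less than $|y-x|-2L_k$. This gives
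\begin{equation}\label{eq:annulus}
|\psi(y)|\le e^{-m|y-x|/2}\max_{|z-y|\le|y-x|}|\psi(z)|.
\end{equation}

(a) Let $\psi$ be polynomially bounded, with $\psi(x)\ne0$. By \eqref{eq:step}, $\B_{L_k}(x)$ is singular for all large $k$. By \eqref{eq:annulus}, $\psi$ decays exponentially. Spectrally almost every $E$ admits a nonzero polynomially bounded solution (Shnol's theorem, see \cite{K}), so (a) follows.

(b) After a shift of the phase we may assume that $x=0$. By \eqref{eq:step}, every cube centered at a maximum of $|\psi|$ is singular. So \eqref{eq:annulus} holds for all $k\ge k_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hull}]
Let $\vt$ satisfy the almost sure conclusions of Corollary \ref{cor:sep} and, where it applies, of Proposition \ref{prop:weak}.

In the general case, fix a large $L_0\ge L(1,\vt)$ and put $g_*(\vt)=e^{4L_0^\beta}$. By Lemma \ref{lem:strong}, Corollary \ref{cor:msa} applies to all $|g|>g_*(\vt)$. If $d=1$ and $2Ab<1$, let $g\ne0$ be arbitrary. Choose $\gamma<1$ with $\gamma\le|g|\le1/\gamma$, and take a large $L_0\ge L(\gamma,\vt)$ from Proposition \ref{prop:weak}. Corollary \ref{cor:msa} applies again.

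In both cases we can use Lemma \ref{lem:loc}. Together with Corollary \ref{cor:sep}(c), it gives (B). If $g\notin\mathcal E(\vt)$, both parts of the lemma hold for every $\om$, with one $k_0$. This gives \eqref{eq:ULE} with the constants $e^{5mL_{k_0}}$ and $m/2$. The properties of $\mathcal E(\vt)$ are in Corollary \ref{cor:sep}, so (A) is proved.

For (C), fix a large $|g|$ and put $L_0=\lfloor(\frac14\ln|g|)^{1/\beta}\rfloor$. By Lemma \ref{lem:wegner} with $s=1$, outside an event of probability $\sum_{L\ge L_0}e^{-cL^\beta}\le|g|^{-c'}$, there is no $L$-resonance at this $g$ for any $L\ge L_0$. In particular, $\Sp(L)$ holds for these $L$. By Lemma \ref{lem:strong} and Corollary \ref{cor:msa}, Lemma \ref{lem:loc} applies with $m=\frac14\ln|g|$ and $k_0=0$. So the spectrum is pure point, and
\begin{equation}\label{eq:unimodal}
|\psi(y)|\le|g|^{-|y-x|/8}
\end{equation}
for $|y-x|\ge10L_0$, where $x$ is a maximum of $|\psi|$.

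The rest is the argument of \cite[Sect.~7]{C14}. The eigenvalue equation gives $|gV(x)-E|\le2d$, so $\{x\}$ is $(E,L_0)$-resonant. Hence $|gV-E|>|g|^{3/4}$ at all other sites of $\B_{L_0^3}(x)$. For $|y-x|<10L_0$, iterating the eigenvalue equation $|y-x|$ times proves \eqref{eq:unimodal} again. Since $\sum_{y\ne0}|g|^{-|y|/4}<1/2$, we get $|\psi(x)|^2>1/2$. By Bessel's inequality, two elements of an eigenbasis cannot share a center. If some $x$ were not a center, Parseval's identity would give $1=\sum_k|\psi_k(x)|^2<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:hull}(A), \eqref{eq:ULE} holds almost surely, with constants independent of $\om$. The eigenvalues are simple, because the Wronskian of two $\ell^2$ solutions vanishes.

By \eqref{eq:ULE} there is $R$ such that each $\psi_k$ has half of its mass in $\B_R(x_k)$. So at most $2|\B_R|$ eigenfunctions share a center. It follows that
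\begin{equation}\label{eq:DL}
|\langle\delta_x,f(H)\delta_y\rangle|\le\|f\|_\infty\sum_k|\psi_k(x)\psi_k(y)|\le C'\|f\|_\infty e^{-m|x-y|/2}.
\end{equation}
For a finite interval $I\subset\Z$ we have $|I|=\sum_k\|\mathbf 1_I\psi_k\|^2$. By \eqref{eq:ULE}, this sum differs from $\#\{k:x_k\in I\}$ by at most a constant independent of $I$ and $\om$. Hence the centers can be numbered increasingly by $k\in\Z$ so that $|x_k-k|\le C''$. After a change of constants, this gives (B) and (C).
\end{proof}

\section{Failure of localization at weak disorder}\label{sec:neg}

In this section $d=1$. A \emph{frame} for $X\in SL_2(\R)$ is a matrix $F\in SL_2(\R)$ such that $F^{-1}XF$ is a rotation $R_\phi$. The matrix $X=\left(\begin{smallmatrix}x_{11}&x_{12}\\x_{21}&x_{22}\end{smallmatrix}\right)$ preserves the quadratic form $x_{21}\xi^2+(x_{22}-x_{11})\xi\eta-x_{12}\eta^2$. This gives the first of two elementary facts.
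\begin{enumerate}[(F1)]
\item If $\|X-R_\phi\|\le\epsilon\le c|\sin\phi|$, then $X$ has a frame of norm at most $1+C\epsilon/|\sin\phi|$.
\item If $\|X\|\le3$ and $|\tr X|\le1$, then $X$ has a frame of norm at most $2$.
\end{enumerate}
The second follows from $\|FR_\phi F^{-1}\|_{HS}^2\ge\|F\|^4\sin^2\phi$.

\subsection{An odometer. Proof of Theorem \ref{thm:ac}}

The potentials will be limit-periodic. As usual in that setting \cite{AS}, we remove the energies near the band edges of the periodic approximants.

\smallskip\noindent
\textbf{Step 1. The system.}
Choose a rational $\rho$ with $1/A<\rho<\min(\nu,2b)$. Call $j$ \emph{rough} if $a_j>2^{-\nu n_j}$. By \LAC, a rough $j$ satisfies $\nu n_j\ge\kappa n_{j-1}-C$. So only $O(\ln n)$ rough indices have $n_j\le n$.

Take a periodic subset of $\mathbb N$ of density $\rho/\nu<1$, and delete $n_j+1$ for every rough $j$. Call the remaining positions \emph{active}. List the binary digits of the $\nu$ coordinates of $\om$ in the active positions, ordered by position, and read the list as a $2$-adic integer. Let $T$ add $1$ to this integer and leave the other digits unchanged.

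To avoid expansions that end in ones, we complement the digits in every second active position when reading and writing. Then adding $\pm1$ either changes finitely many digits, or produces alternating active digits in every coordinate. So $T$ is a Borel bijection of $\T^\nu$.

The map $T$ permutes the cells of each generation, so \COM\ holds. If $0<|x|<2^k$, then $\om$ and $T^x\om$ differ in one of the first $k$ active digits. Its position is at most $Ak+C$, since $\rho>1/A$. The two points agree in the next inactive position $n'\le Ak+C'$. Their distance is therefore at least $2^{-n'}$, which proves \UPA.

\smallskip\noindent
\textbf{Step 2. The effect of one generation.}
The $j$-th term of $V$ has period $P_j\le C2^{\rho n_j}$, where $\log_2P_j$ is the number of active digits in positions up to $n_j+1$. For rough $j$, the position $n_j+1$ is inactive. So the sign of the wavelets is constant along an orbit, and one period visits $P_j$ distinct cells of generation $n_j$.

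For rough $j$, subtract from the $j$-th term its mean $\pm a_j/2$. Altogether this only shifts the energy, by an amount that depends on $\om$. Call the resulting terms $w_j$. For rough $j$, the values $w_j(1),\dots,w_j(P_j)$ are independent and centered. By the choice of $\rho$ there is $\zeta\in(0,1)$ with
\begin{equation}\label{eq:zeta}
a_j\sqrt{P_j}\le C2^{-2\zeta n_j}\ \text{ for rough }j,\qquad a_jP_j\le C2^{-2\zeta n_j}\ \text{ otherwise}.
\end{equation}

Let $M_j$ be the transfer matrices for the potential $g\sum_{i\le j}w_i$, and let $M_{-1}$ be the free ones. We claim that almost surely, for all large $j$, all $\om$ and all $|g|,|E|\le1$,
\begin{equation}\label{eq:claim}
\max_{0\le x\le P_j}\|M_{j-1}(x)\|\le9\quad\Longrightarrow\quad\max_{0\le x\le P_j}\|M_j(x)-M_{j-1}(x)\|\le2^{-\zeta n_j}.
\end{equation}
If $j$ is not rough, this follows from \eqref{eq:pert} and \eqref{eq:zeta}.

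Let $j$ be rough. Fix $\om,g,E$, condition on the earlier generations, and suppose that $\|M_{j-1}(x)\|\le10$ for $0\le x\le P_j$. By \eqref{eq:Y}, $Y=M_{j-1}^{-1}M_j$ is a martingale. Stop it when $\|Y-I\|$ first exceeds $2^{-\zeta n_j}/20$. The stopped martingale has increments $O(a_j)$. By Azuma's inequality for its entries and \eqref{eq:zeta}, it is stopped by time $P_j$ with probability at most $8\exp(-c2^{2\zeta n_j})$.

Take the union over the cells of generation $n_j+1$ and over a net in $(g,E)$ of mesh $2^{-(\nu+2)n_j}$. The total probability is summable in $j$. Finally, \eqref{eq:pert} extends the estimate from the net to all $(g,E)$, with an error $O(2^{-2n_j})$. This proves \eqref{eq:claim}.

Fix such a $\vt$. For each $j$, the difference in \eqref{eq:claim} is also at most $C_j|g|$. So \eqref{eq:claim} holds for \emph{all} $j\ge0$, with bounds $\epsilon_j=\epsilon_j(g)$ that do not depend on $\om$ or $E$ and satisfy $\sum_j\sqrt{\epsilon_j}\to0$ as $g\to0$.

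\smallskip\noindent
\textbf{Step 3. Bounded solutions.}
Fix $\om$ and a small $g$. We construct decreasing sets of energies $\Sigma_j$ such that, for $E\in\Sigma_j$, the matrix $M_j(P_j)$ has a frame $F_j$ with
\[
K_j:=\sup_{x\ge0}\|M_j(x)F_j\|\le3 .
\]
In particular, $\|M_j(x)\|\le9$. By periodicity, the supremum may be taken over $0\le x\le P_j$. We start from $\Sigma_{-1}=[-1,1]$ and $P_{-1}=1$, where $K_{-1}\le2$ by (F2).

For $E\in\Sigma_{j-1}$ we have $F_{j-1}^{-1}M_{j-1}(P_j)F_{j-1}=R_\phi$ for some $\phi$. Obtain $\Sigma_j$ by removing the energies with $|\sin\phi|<\sqrt{\epsilon_j}$. For any $P$-periodic potential, the trace of the monodromy matrix equals $2\cos\phi(E)$ on each of the $P$ bands, where $\phi$ runs monotonically over $[0,\pi]$ and $|\phi'|\ge P/2$ (Deift and Simon \cite{DS}). So we have removed a set of measure at most $C\sqrt{\epsilon_j}$. For the remaining energies, \eqref{eq:claim} and (F1) give a frame $F_j$ with $K_j\le(1+C\sqrt{\epsilon_j})K_{j-1}$.

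For small $g$ the induction closes, and $\bigcap_j\Sigma_j$ has measure at least $1$. On this set the limiting transfer matrices are bounded by $9$. If all solutions are bounded on a half-line for a set of energies of positive measure, then the half-line operator has absolutely continuous spectrum \cite{S96}. So does $H$, which is a finite rank perturbation of the sum of the two half-line operators. \qed

\subsection{A circle homeomorphism. Proof of Theorem \ref{thm:div}}

We move all the jumps of the hull onto one orbit of a rotation. The trace invariant of Sturmian potentials \cite{BIST} then controls the transfer matrices.

\smallskip\noindent
\textbf{Step 1. The system.}
Let $\alpha=[0;9,9,9,\dots]$, with denominators $q_{-1}=0$, $q_0=1$ and $q_{k+1}=9q_k+q_{k-1}$. We build piecewise linear circle maps, starting from the identity. At step $n\ge1$, move the image of each odd multiple of $2^{-n}$ by at most $4^{-n}/10$, to a point $-y\alpha$ with $0\le y\le C4^n$. Keep the images of the even multiples, and interpolate linearly. This is possible because $\alpha$ is badly approximable.

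Step $n$ changes the slopes by at most $2^{-n}/10$. So the maps converge to a bi-Lipschitz homeomorphism $\Phi$ with $\Phi(0)=0$. The map $T\om=\Phi^{-1}(\Phi(\om)+\alpha)$ satisfies \UPA\ with $A=1$, and \DIV.

Take $\om=0$. Let $W_k$ be the part of $V$ that comes from the generations $n$ with $C4^{n+1}<q_k$. Then $W_0=0$, and $\|V-W_k\|_\infty\le Ce^{-ck^2}$ by \eqref{eq:old}, for all $\vt$. Moreover, $W_k(x)$ is a step function of $x\alpha$ whose jumps lie at points $-y\alpha$ with $0\le y<q_k$. No point $z\alpha$ with $0<z<q_{k+1}$ lies in the short closed arc between $-q_k\alpha$ and $0$. Hence $W_k$ is $q_k$-periodic on $[1,q_{k+1}]$.

Let $M_k$ be the transfer matrices for $gW_k$, and put $X_k=M_k(q_k)$ and $Y_k=M_k(q_{k-1})$. The periodicity gives $M_k(q_{k+1})=Y_kX_k^9$.

\smallskip\noindent
\textbf{Step 2. An energy with polynomial growth.}
For small $g$ we construct nested closed intervals $J_k$ on which the following hold.
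\begin{enumerate}[(i)]
\item The range of $\tr X_k$ is $[-1,1]$. If $k\ge1$, then $|\tr Y_k|<2$.
\item $\tr(X_kY_kX_k^{-1}Y_k^{-1})\le3-2^{-k}$.
\item $X_k$ has a frame $F_k$ with $\|M_k(x)F_k\|\le4^{k+1}$ for $0\le x\le q_k$.
\end{enumerate}
We start from $J_0=[-1,1]$, where $X_0=S(E)$ and $Y_0=I$.

Suppose that $J_k$ is given. By periodicity, (iii) extends to $x\le q_{k+1}$. Since $e^{-ck^2}$ decays faster than any exponential, \eqref{eq:pert} gives
\begin{equation}\label{eq:close}
\|M_{k+1}(x)-M_k(x)\|+\|M(x)-M_k(x)\|\le C|g|\,100^{-k},\qquad0\le x\le q_{k+1},
\end{equation}
where $M$ denotes the transfer matrices for $gV$.

Frames are unique up to a rotation, so we may choose $F_k$ continuous in $E$. In this frame, with $\R^2=\mathbb C$, write $X_kz=e^{i\phi}z$ and $Y_kz=uz+w\bar z$, where $|u|^2-|w|^2=1$. The trace in (ii) equals $2+4|w|^2\sin^2\phi$. So $|w|^2\le1/3$, and $Y_kX_k^9$ has norm at most $2$ in this frame. Its trace is $2\operatorname{Re}(ue^{9i\phi})$.

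On $J_k$ the angle $9\phi$ varies by $3\pi$. The argument of $u$ varies by less than $\pi$, because $u$ is never real by (i), unless $k=0$ and $u=1$. So $\tr(Y_kX_k^9)$ takes values $\ge2$ and values $\le-2$ on $J_k$.

By \eqref{eq:close}, the pair $(X_{k+1},Y_{k+1})$ is within $C|g|4^{-k}$ of $(Y_kX_k^9,X_k)$ in the frame $F_k$. This gives an interval $J_{k+1}\subset J_k$ satisfying (i). The pair $(Y_kX_k^9,X_k)$ has the same commutator trace as $(X_k,Y_k)$, which gives (ii). Property (iii) follows from \eqref{eq:close} and (F2).

For $E\in\bigcap_kJ_k$, (iii) and \eqref{eq:close} yield $\|M(x)\|\le Cx^C$ for all $x\ge1$.

\smallskip\noindent
\textbf{Step 3. Conclusion.}
Suppose that $H(0;\vt)$ is uniformly localized, so that \eqref{eq:DL} holds. Let $L$ be large and put $z=E+iL^{-C'}$. By \eqref{eq:pert}, if $C'$ is large enough, the transfer matrices at energy $z$ are bounded by $CL^C$ on $[0,2L]$. Put $\psi=(H-z)^{-1}\delta_L$. By \eqref{eq:DL}, $\psi$ is exponentially small in $L$ at the sites $0,1,2L,2L+1$. Propagating from both ends, we find that it is exponentially small at $L-1$, $L$ and $L+1$. This contradicts $((H-z)\psi)(L)=1$. \qed

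\end{document}
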